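\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bdd}{\partial}

\begin{document}

\title{A short proof of the Powell Conjecture in genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman and Scharlemann proved that the moves proposed by Powell in 1980 generate the Goeritz group of the genus $3$ Heegaard splitting of $S^3$. We give a short proof of their theorem. It uses no analysis of graphics, no theory of topologically minimal surfaces, and no result on Goeritz groups beyond Goeritz's own.
\end{abstract}

\maketitle

The \emph{Goeritz group} of a Heegaard splitting $S^3=A\cup_T B$ consists of the isotopy classes of orientation-preserving diffeomorphisms of $S^3$ that preserve each of the two handlebodies. By Waldhausen's theorem \cite{Wa} it depends only on the genus. Goeritz \cite{Go} found generators in genus $2$, and Powell \cite{Po} gave five elements $D_\omega$, $D_\eta$, $D_{\eta_{12}}$, $D_\nu$, $D_\theta$ that were meant to generate in every genus. Scharlemann \cite{Sc1} noticed a gap in the argument, whose conclusion is now called the Powell Conjecture. Freedman and Scharlemann \cite{FS} proved the conjecture in genus $3$. Here we give a simpler proof of their theorem (Corollary \ref{cor:main}). It does without $D_\nu$, which is known to be redundant \cite{Sc2}.

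The proof in \cite{FS} extracts a path of weak reductions from a three-dimensional graphic, case by case, and follows Powell moves along the path by a calculus of eyeglass twists. Cho, Koda and Lee \cite{CKL} later found a brief combinatorial argument that rests on four other results. These are the simple connectivity of the disk complex, which they prove in an appendix (see also \cite{CT}); Bachman's criterion for critical surfaces \cite{Ba}; Zupan's theorem that reducing curves meeting in at most six points lie in one component of the reducing sphere complex; and Zupan's reduction of the conjecture to the connectivity of that complex \cite{Zu}. A recent preprint of Iguchi \cite{Ig} treats every genus, by means of many-parameter sweep-outs built from an essential sphere in the disk complex.

We keep the outline shared by \cite{FS} and \cite{CKL}, and Section \ref{sect:three} is a condensed form of their last step. The savings come earlier. The path of weak reductions is read off from one explicit square of embeddings $T\to\R^3$ by the Mayer--Vietoris sequence, so the disk complex and critical surfaces never appear. For this we borrow Ivanov's idea \cite{Iv} of looking at all levels of a function at once, which was brought to Heegaard surfaces in \cite{CT} and \cite{CKL}. The eyeglass calculus and the six-point theorem are replaced by an observation about three half-disks with a common edge (Proposition \ref{prop:dual}). Powell's generators are handled in Section \ref{sect:moves}, where the one computation is a lantern relation. Apart from textbook material, we quote only the genus $2$ theorems of Waldhausen and Goeritz and the standard description of generic two-parameter families of functions.

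\section{Powell moves that fix a summand}\label{sect:moves}

Unless we say otherwise, $T$ has genus $3$. An element of the Goeritz group $G$ is determined by its restriction to $T$, so we regard $G$ as the group of mapping classes of $T$ that extend over both $A$ and $B$.

A \emph{curve} is an essential simple closed curve in $T$, usually taken up to isotopy, and $\tau_c$ is the Dehn twist about $c$. Curves are \emph{disjoint} if they have disjoint representatives. An \emph{$A$-curve} is a curve that bounds a disk in $A$; by Dehn's lemma it is enough that it be null-homotopic in $A$. The disk is unique up to isotopy, and disjoint $A$-curves bound disjoint disks. The same goes for \emph{$B$-curves}.

\begin{defin}
An $A$-curve $a$ and a $B$-curve $b$ that meet transversally in one point form a \emph{dual pair} $(a,b)$. Each is then called \emph{primitive}, and a \emph{dual} of the other. The graph $K(T)$ has the dual pairs as vertices, with $(a,b)$ adjacent to $(a',b')$ when $a\cup b$ is disjoint from $a'\cup b'$. We write $p\sim q$ if $p$ and $q$ lie in the same component of $K(T)$.
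\end{defin}

This relation is the ``p-connectedness'' of \cite{CKL}. A regular neighborhood $F$ of a dual pair is a one-holed torus whose boundary bounds a disk on each side. So $F$ is a genus $1$ summand, and replacing $F$ by a disk gives a Heegaard surface for $S^3$ of genus one less.

Powell's model of $T$ has three disjoint \emph{standard pairs} $p_i=(a_i,b_i)$, with neighborhoods $F_i$. Put $c_i=\bdd F_i$. The rest of $T$ is a pair of pants $\Sigma$. For $i\ne j$, let $v$ be an embedded arc from $a_i$ to $b_j$, with interior disjoint from these two curves, that consists of one arc in each of $F_i$, $\Sigma$ and $F_j$. If $x$ is the band sum of $a_i$ and $b_j$ along $v$, we call
\[
\tau_x\,\tau_{a_i}^{-1}\tau_{b_j}^{-1}
\]
a \emph{standard eyeglass twist}. Four of Powell's generators act on $T$ as follows.
\begin{itemize}
\item The \emph{flip} $D_\omega$ is supported in $F_1$ and reverses both $a_1$ and $b_1$. Its square is $\tau_{c_1}^{\pm1}$.
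\item $D_\eta$ permutes $p_1,p_2,p_3$ cyclically, and $D_{\eta_{12}}$ exchanges $p_1$ and $p_2$ while fixing $p_3$.
\item $D_\theta$ slides a foot of one standard handle around the longitude of another. Up to inversion it is a standard eyeglass twist.\footnote{Up to inversion, such a slide is $\tau_x\tau_{a_i}^{k}\tau_{b_j}^{-1}$ for some $k$ \cite[\S4.2]{FM}. Since it extends over $B$, the image of $b_i$ is null-homologous in $B$, and this forces $k=-1$.}
\end{itemize}
Let $P\subset G$ be the subgroup that these four generate. Let $H$ be the group of all mapping classes of $T$ that permute $p_1,p_2,p_3$.

\begin{lemma}\label{lemma:H}
$P$ contains $H$ and every standard eyeglass twist.
\end{lemma}

\begin{proof}
After composing with $D_\eta$ and $D_{\eta_{12}}$, an element of $H$ fixes each $p_i$, and so preserves each $F_i$. On $F_i$ it is isotopic to the identity or to the flip of $F_i$, which is conjugate to $D_\omega$ by a power of $D_\eta$. After composing with flips it is therefore supported in $\Sigma$. It is then a product of powers of the $\tau_{c_i}$, and so of flips.

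The arc $v$ passes through three pairs of pants: $F_i$ cut along $a_i$, then $\Sigma$, then $F_j$ cut along $b_j$. In a pair of pants, an arc joining two given boundary circles is unique up to isotopy. So $v$ is determined, up to twists about $c_i$ and $c_j$, by the sides on which it meets $a_i$ and $b_j$, and flips change these sides. Hence all standard eyeglass twists are conjugate under $H$, and one of them is $D_\theta^{\pm1}$.
\end{proof}

The same definitions apply in genus $2$, where $\Sigma$ is an annulus. We use the genus $2$ case of the Powell Conjecture in the following form.

\begin{thm}[Goeritz \cite{Go}; see \cite{Sc1}]\label{thm:goeritz}
The genus $2$ Goeritz group is generated by a standard eyeglass twist and the mapping classes that permute the two standard pairs.
\end{thm}

\begin{lemma}\label{lemma:stab}
If $\phi\in G$ fixes $p_1$, then $\phi\in P$.
\end{lemma}

\begin{proof}
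After composing with a flip if necessary, $\phi$ is the identity on $F_1$. Replace $F_1$ by a disk $\Delta$. Then $\phi$ induces an element of the Goeritz group of the resulting genus $2$ surface $T'$. Each generator in Theorem \ref{thm:goeritz} can be chosen to fix $\Delta$ pointwise and to become, when $F_1$ is put back, a standard eyeglass twist or an element of $H$. By Lemma \ref{lemma:H} we may therefore assume that $\phi$ is trivial on $T'$.

For $j=2,3$ choose an arc $v_j$ that runs from $c_1$ across $\Sigma$ and then within $F_j$ to the point $a_j\cap b_j$, and otherwise misses $a_j\cup b_j$. The four loops that go out along $v_j$, once around $a_j$ or $b_j$, and back again generate $\pi_1(T')$. By the Birman exact sequence \cite[\S4.2]{FM}, $\phi$ lies in the group generated by $\tau_{c_1}$ and the pushes of $\Delta$ around these loops. It remains to see that these pushes are in $P$.

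Take the loop around $b_j$. The union of $F_1$, a band along $v_j$ and a collar on one side of $b_j$ is a subsurface bounded by $b_j$ and another curve $e$. Up to inversion and powers of $\tau_{c_1}$, the push is $\tau_e\tau_{b_j}^{-1}$. Cutting the subsurface along $a_1$ leaves a four-holed sphere, in which $c_1$ encloses the two copies of $a_1$. The lantern relation \cite[\S5.1]{FM} there reads
\[
\tau_{c_1}\tau_x\tau_y=\tau_{a_1}^2\tau_{b_j}\tau_e ,
\]
where $x$ and $y$ are band sums of $b_j$ with the two copies of $a_1$, along arcs that cross $c_1$ once and then follow $v_j$. Thus
\[
\tau_e\tau_{b_j}^{-1}=\tau_{c_1}\,\bigl(\tau_x\tau_{a_1}^{-1}\tau_{b_j}^{-1}\bigr)\,\bigl(\tau_y\tau_{a_1}^{-1}\tau_{b_j}^{-1}\bigr).
\]
The last two factors are standard eyeglass twists, so the push is in $P$. For the loop around $a_j$, cut along $b_1$ instead.
\end{proof}

{\bf Remark:} The last identity is an algebraic form of the composition $D_\theta D_\omega D_\theta D_\omega$ used in \cite[Lemma 1.4]{FS} and \cite{Sc2}. The next proposition is the part of Zupan's reduction \cite{Zu} that we need.

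\begin{prop}\label{prop:reduce}
If $\phi\in G$ and $\phi(p_1)\sim p_1$, then $\phi\in P$.
\end{prop}

\begin{proof}
Let $q$ be adjacent to $p_1$. Replacing neighborhoods of $p_1$ and $q$ by disks leaves a genus $1$ splitting of $S^3$. Its two meridians, moved off those disks, form a dual pair $r$ disjoint from $p_1$ and $q$. Some orientation-preserving diffeomorphism $\chi$ of $T$ carries $p_1,p_2,p_3$ to $p_1,q,r$. It takes a complete system of meridians of each handlebody to another such system, so $\chi\in G$. By Lemma \ref{lemma:stab}, $\chi\in P$, and so $q$ lies in the orbit $P\cdot p_2=P\cdot p_1$.

Thus the orbit $P\cdot p_1$ contains every neighbor of each of its vertices, and hence the whole component of $p_1$. So $\phi(p_1)=\psi(p_1)$ for some $\psi\in P$, and Lemma \ref{lemma:stab} gives $\psi^{-1}\phi\in P$.
\end{proof}

\section{Changing the dual curve}\label{sect:dual}

Everything in this section also holds with $A$ and $B$ exchanged.

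We recall disk surgery. Let $D$ be a properly embedded disk in a handlebody and $E$ a disjoint union of such disks. Remove circles of $D\cap E$ by an isotopy. If arcs remain, $\bdd$-compressing $D$ along an outermost subdisk of $E$ gives two disks $D'$ and $D''$. The disks $D,D',D''$ are disjoint, their boundaries cobound a pair of pants, and each of $D',D''$ meets $E$ in fewer arcs than $D$ does.

\begin{lemma}\label{lemma:surgery}
Let $b$ be a dual of an $A$-curve $a$, and let $b'$ be a $B$-curve that meets $a$ at most once. Then there is a sequence of duals of $a$, each disjoint from the next, that begins with $b$ and ends with a dual disjoint from $b'$.
\end{lemma}

\begin{proof}
Let $D$ and $E$ be the disks bounded by $b$ and $b'$. If they meet in arcs, then $E$ has at least two outermost subdisks, and one of them misses $a$. Surger $D$ along that one. One of the two resulting disks meets $a$ exactly once. Replace $D$ by it and repeat.
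\end{proof}

The next statement corresponds to \cite[Proposition 3.5]{FS} and is \cite[Lemma 2.2]{CKL}, where it is deduced from the six-point theorem. Our induction parallels the splitting of an eyeglass lens in \cite{FS}, but involves no twists.

\begin{prop}\label{prop:dual}
If $b$ and $b'$ are duals of the same $A$-curve $a$, then $(a,b)\sim(a,b')$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:surgery} we may assume that $b$ and $b'$ are disjoint. Move a neighborhood of the disk bounded by $a$ from $A$ to $B$, as a $2$-handle. Since $a$ is primitive, the result is a genus $2$ Heegaard splitting $S^3=A'\cup_{T'}B'$. The disks bounded by $b$ and $b'$ extend radially across the $2$-handle to its cocore, and together they form a properly embedded disk in $B'$ that contains the cocore.

Conversely, let $d$ be any properly embedded disk in $B'$, essential or not, and let $\alpha$ be a properly embedded arc in $d$. Tubing $T'$ along $\alpha$ gives a genus $3$ Heegaard surface $T_d$, in which the two halves of $d$ provide two duals of the meridian of the tube. Call $d$ \emph{good} if these two dual pairs lie in the same component of $K(T_d)$. Any two choices of $\alpha$ are isotopic in $d$, so this depends only on the isotopy class of $d$. It suffices to show that every disk in $B'$ is good.

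\medskip
{\bf Claim 1:} If $\bdd d$ is disjoint from a dual pair of $T'$, then $d$ is good.

Indeed, that pair survives in $T_d$ and is adjacent to both of the pairs in question.

\medskip
{\bf Claim 2:} Suppose the boundaries of disjoint disks $d_1,d_2,d_3\subset B'$ cobound a pair of pants $\Pi\subset T'$. If two of the disks are good, then so is the third.

The sphere $\Pi\cup d_1\cup d_2\cup d_3$ bounds a ball in $B'$. View it as a round ball, so that a theta-graph spine of $\Pi$ consists of three semicircles from pole to pole. Let $\alpha$ be the axis. Each semicircle cobounds a half-disk with $\alpha$, and the three unions of two half-disks are isotopic to $d_1,d_2,d_3$. Tubing along $\alpha$ gives a single genus $3$ surface with three dual pairs $q_1,q_2,q_3$, one for each half-disk. With suitable numbering, $d_k$ is good exactly when $q_i\sim q_j$, where $\{i,j,k\}=\{1,2,3\}$. The claim follows because $\sim$ is transitive.

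\medskip
By Waldhausen's theorem \cite{Wa}, $T'$ has two disjoint dual pairs. Let $E\subset B'$ be the union of the disks bounded by their two $B'$-curves. The components of $E$ and all inessential disks are good by Claim 1. For an arbitrary disk $d$ we induct on the number of arcs in $d\cap E$. If there are none, then $\bdd d$ lies in the four-holed sphere obtained by cutting $T'$ along $\bdd E$. There it is inessential, or is parallel to a boundary circle, or cobounds a pair of pants with two boundary circles. So $d$ is good, by Claim 2 in the last case. If there are arcs, surgery gives two disks that are good by induction, and Claim 2 applies again.
\end{proof}

A primitive curve $c$ therefore determines a component $[c]$ of $K(T)$, the one that contains every dual pair to which $c$ belongs. The argument for the following corollary is that of \cite[Lemma 2.3]{CKL}.

\begin{cor}\label{cor:same}
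If a primitive $A$-curve $a$ and a primitive $B$-curve $b$ meet at most once, then $[a]=[b]$.
\end{cor}

\begin{proof}
If they meet once, both components contain $(a,b)$. Suppose they are disjoint. By Lemma \ref{lemma:surgery}, $a$ has a dual $b^*$ disjoint from $b$. The boundary of a thin neighborhood $F$ of $a\cup b^*$ is an $A$-curve disjoint from $b$. By the same lemma, $b$ has a dual $a^*$ disjoint from $\bdd F$. Since $a^*$ meets $b$, it lies outside $F$. So $(a,b^*)$ is adjacent to $(a^*,b)$.
\end{proof}

\section{Finding a path of weak reductions}\label{sect:path}

\subsection{The plan}

A \emph{weakly reducing pair} $(a,b)$ consists of an $A$-curve $a$ and a disjoint (possibly parallel) $B$-curve $b$. As in \cite{FS}, a \emph{shuffle} passes from one such pair to another by keeping one entry and replacing the other entry by a curve disjoint from it.

\begin{thm}\label{thm:path}
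For every $\phi\in G$, a sequence of shuffles leads from $(a_1,b_2)$ to $(\phi(a_1),\phi(b_2))$.
\end{thm}

This corresponds to \cite[Theorem 4.2]{FS}. As there, we compare a sweep-out by copies of $T$ with a moving height function. But we never single out a level. The parameter square is then covered by two open sets, one for $A$ and one for $B$, and the shuffles are found in their intersection.

\subsection{Level curves}

A \emph{level curve} of a smooth function $h\colon T\to\R$ is a component of a level set that contains no critical point and is essential in $T$. Two facts are immediate.
\begin{itemize}
\item[(L1)] Any two level curves of $h$ are disjoint or equal.
\item[(L2)] If $c$ is a level curve of $h$, then every function sufficiently $C^1$-close to $h$ has a level curve isotopic to $c$.
\end{itemize}
The next lemma is a special case of a theorem of Ivanov \cite{Iv}. Its short proof is in the Appendix.

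\begin{lemma}\label{lemma:generic}
A smooth family of functions on $T$, parameterized by a square, can be $C^1$-approximated by a smooth family in which every function has a level curve.
\end{lemma}

Write $S^3=\R^3\cup\{\infty\}$ with $\infty$ in the interior of $B$, and let $z\colon\R^3\to\R$ be the height.

\begin{lemma}\label{lemma:inner}
Let $e\colon T\to\R^3$ be an embedding isotopic to the inclusion. If $z\circ e$ has a level curve, then it has one that is an $A$-curve or a $B$-curve.
\end{lemma}

\begin{proof}
Use an ambient isotopy to identify $T$ with $e(T)$, and $A$ and $B$ with its two sides. By Sard's theorem, some horizontal plane is transverse to $T$ and contains a circle that is essential in $T$. Among such circles let $c$ be innermost in the plane. The region of the plane just inside $c$ is a planar surface in $A$ or in $B$, and its other boundary circles bound disks in $T$. So $c$ is null-homotopic on that side.
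\end{proof}

\subsection{A square of embeddings}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Position the splitting so that $T$ passes through the origin and $a_1,b_2$ bound horizontal disks $D_A\subset A$, $D_B\subset B$, transverse to $T$. Represent $\phi^{-1}$ by a diffeomorphism $\psi$ of $(S^3,A,B)$. After an isotopy preserving $T$, we may assume that $\psi$ fixes $\infty$ and is the identity on a small round ball $N$ centered at the origin. The usual rescaling
\[
\psi_0=\mathrm{id},\qquad \psi_s(w)=\psi(sw)/s\quad(0<s\le1)
\]
is an isotopy of $\R^3$ from the identity to $\psi$, and every $\psi_s$ is the identity on $N$.

Next choose a bicollar $j_t\colon T\to\R^3$, $-1\le t\le 1$. Here $j_0$ is the inclusion, and $j_t(T)$ lies in the interior of $A$ for $t<0$ and in the interior of $B$ for $t>0$. The curves $j_{-1}(a_1)$ and $j_1(b_2)$ bound disks in $\R^3$ that are meridian disks of the two handlebodies outside the bicollar. An ambient isotopy of $\R^3$ supported away from $T$ carries these disks to horizontal disks in the interior of $N$. Change the bicollar by this isotopy.

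On the square $Q=[0,1]\times[-1,1]$ define
\[
e_{s,t}=\psi_s\circ j_t,\qquad h_{s,t}=z\circ e_{s,t}\colon T\to\R .
\]
For a curve $c$, let $U_c\subset Q$ be the set of parameters at which $h_{s,t}$ has a level curve isotopic to $c$. It is open by (L2). Let $U_A$ be the union of the $U_a$ over all $A$-curves $a$, and define $U_B$ likewise. We claim:
\begin{enumerate}
\item $(0,0)\in U_{a_1}\cap U_{b_2}$ and $(1,0)\in U_{\phi(a_1)}\cap U_{\phi(b_2)}$;
\item the half of $\bdd Q$ with $t\le0$ lies in $U_A$, and the half with $t\ge0$ lies in $U_B$.
\end{enumerate}

Statement (1) holds because $h_{0,0}=z|_T$ and $h_{1,0}=z\circ\psi|_T$. For (2) it is enough, by symmetry, to treat $t<0$. Along the bottom edge $a_1$ is always a level curve, since $\psi_s$ is the identity on $N$. On the two sides, where $s\in\{0,1\}$, the function $z\circ\psi_s$ is constant on the non-separating disk $E=\psi_s^{-1}(D_A)\subset A$. Given $t<0$, move $E$ to a nearby level so that it is transverse to $j_t(T)$. Since $j_t$ is homotopic to $j_0$ in $A$, the $1$-manifold $j_t^{-1}(E)$ is homologous in $T$ to $\bdd E$. So one of its components $c$ is essential, and is a level curve of $h_{s,t}$. Since $j_t(c)$ lies in $E$, it is null-homotopic in $A$, and hence so is $c$. Thus $c$ is an $A$-curve, which proves (2).

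Now perturb the family $h_{s,t}$ as in Lemma \ref{lemma:generic}, by changing the third coordinate of $e_{s,t}$, and let the sets $U_c,U_A,U_B$ refer to the new family. If the perturbation is small, each $e_{s,t}$ is still an embedding isotopic to the inclusion, and (1) and (2) persist by (L2) and compactness. Lemma \ref{lemma:inner} then gives $Q=U_A\cup U_B$. Since $H_1(Q)=0$, the Mayer--Vietoris sequence shows that
\[
H_0(U_A\cap U_B)\longrightarrow H_0(U_A)\oplus H_0(U_B)
\]
is injective. By (2), the points $(0,0)$ and $(1,0)$ are joined by a path in $U_A$ and by a path in $U_B$. They are therefore joined by a path in $U_A\cap U_B$.

Cover this path by a finite chain of open sets $U_a\cap U_b$, with $a$ an $A$-curve and $b$ a $B$-curve, each set meeting the next. By (1) the chain can be taken to begin with $(a_1,b_2)$ and end with $(\phi(a_1),\phi(b_2))$. If $(a,b)$ and $(a',b')$ are consecutive, then all four curves are level curves of a single function. By (L1) they are pairwise disjoint, so $(a,b)\to(a,b')\to(a',b')$ is a sequence of shuffles.
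\end{proof}

\section{The genus $3$ theorem}\label{sect:three}

The lemmas of this section also hold with $A$ and $B$ exchanged.

\begin{lemma}\label{lemma:torus}
Let $a$ be a non-separating $A$-curve. Suppose that cutting $B$ along disks disjoint from $a$ yields a solid torus $V$ with $a\subset\bdd V$. Then $a$ is dual to a meridian of $V$.
\end{lemma}

\begin{proof}
The map $H_1(T)\to H_1(A)\oplus H_1(B)$ is an isomorphism. The class of $a$ is indivisible in $H_1(T)$ and vanishes in $H_1(A)$, so it is indivisible in $H_1(B)$. It therefore generates $H_1(V)$, and some meridian of $V$ meets $a$ once. This meridian can be pushed off the cutting disks without creating new intersections with $a$.
\end{proof}

Because the genus is $3$, the disk bounded by a separating $A$-curve $a$ cuts a solid torus off $A$. Following \cite{FS}, call the meridian of this solid torus the \emph{surrogate} $\hat a$ of $a$. It lies in the one-holed torus bounded by $a$. If $a$ is non-separating, put $\hat a=a$. Define $\hat b$ for a $B$-curve $b$ in the same way.

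\begin{lemma}\label{lemma:surrogate}
The surrogates of two disjoint $A$-curves are disjoint. The surrogates of a disjoint $A$-curve and $B$-curve meet at most once.
\end{lemma}

\begin{proof}
There is nothing to prove unless one of the two curves separates. By symmetry suppose it is an $A$-curve $a$, bounding a one-holed torus $F$, and call the other curve $c$. If $c$ cannot be isotoped into $F$, then $\hat c$ lies outside $F$ and misses $\hat a$. Otherwise $\hat c$ lies in $F$. Its algebraic intersection number with $\hat a$ is $0$ if it is an $A$-curve, and is $\pm1$ by Lemma \ref{lemma:torus} if it is a $B$-curve. In a one-holed torus, geometric and algebraic intersection numbers agree up to sign.
\end{proof}

Versions of the next lemma are \cite[Lemma 5.2]{FS} and \cite[Lemma 4.1]{CKL}.

\begin{lemma}\label{lemma:pivot}
Let $b$ and $b'$ be disjoint, non-isotopic, non-separating $B$-curves. A non-separating $A$-curve $a$ that meets each of them at most once is primitive.
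\end{lemma}

\begin{proof}
We may assume that $a$ misses both. Cut $B$ along the disks bounded by $b$ and $b'$. The result is either one solid torus or two handlebodies of total genus $2$. In the second case neither is a ball, since $b$ and $b'$ are not isotopic. So every piece is a solid torus, and Lemma \ref{lemma:torus} applies.
\end{proof}

\begin{cor}[The Powell Conjecture in genus $3$]\label{cor:main}
The Goeritz group of the genus $3$ Heegaard splitting of $S^3$ is generated by $D_\omega$, $D_\eta$, $D_{\eta_{12}}$ and $D_\theta$.
\end{cor}

\begin{proof}
Let $\phi\in G$. In the sequence given by Theorem \ref{thm:path}, replace every curve by its surrogate and delete consecutive repetitions. We obtain a sequence of pairs of non-separating curves from $(a_1,b_2)$ to $(\phi(a_1),\phi(b_2))$. By Lemma \ref{lemma:surrogate}, the two curves of each pair meet at most once, and each step keeps one entry and replaces the other by a different curve disjoint from it.

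Let $k_i$ be the curve kept at the $i$th step, $1\le i\le n$. By Lemma \ref{lemma:pivot} it is primitive. So
\[
a_1,\ k_1,\ \dots,\ k_n,\ \phi(a_1)
\]
is a list of primitive curves in which any two consecutive terms belong to a common pair. They are thus equal, or are an $A$-curve and a $B$-curve that meet at most once. Corollary \ref{cor:same} gives $[a_1]=[\phi(a_1)]$, that is, $p_1\sim\phi(p_1)$. By Proposition \ref{prop:reduce}, $\phi\in P$.
\end{proof}

\section{Closing remarks}

By Waldhausen's theorem $G$ is transitive on the vertices of $K(T)$, so we have also shown that $K(T)$ is connected. By \cite[Lemma 2.1]{CKL} this is equivalent to the connectivity of the genus $3$ reducing sphere complex, the main theorem of that paper.

Theorem \ref{thm:path} and its proof hold in every genus $g\ge3$. The obstacle to going further is in Section \ref{sect:three}. When $g\ge4$, two disks no longer cut $B$ into solid tori, and the argument gives no reason for the curves $k_i$ to be primitive. For higher genus see \cite{Ig}.

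\appendix

\section{Generic functions have level curves}

\begin{proof}[Proof of Lemma \ref{lemma:generic}]
By Thom's transversality theorems (see \cite{Ce}, \cite{HW}), a smooth two-parameter family of functions on a closed surface can be $C^\infty$-approximated by one in which every function $h$ has the following properties.
\begin{itemize}
\item Near each critical point, $h$ has the form $\mathrm{const}\pm u^2\pm v^k$ with $2\le k\le4$. In particular the critical points are isolated, and the gradient has index at least $-1$ at each.
\item No level contains more than three critical points. (For four distinct points to be critical and on one level is $11$ conditions on the $10$-dimensional space of four points and two parameters.)
\end{itemize}
Cut $T$ along one regular level of $h$ between each two consecutive critical values. Each piece contains at most three critical points, and the gradient is transverse to its boundary circles. By the Poincar\'e--Hopf theorem, each piece has Euler characteristic at least $-3$. If all the cutting circles bounded disks in $T$, then one piece would be the complement of a union of disjoint disks, with Euler characteristic at most $\chi(T)=-4$. So some cutting circle is essential, and it is a level curve.
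\end{proof}

\begin{thebibliography}{CKL}

\bibitem[Ba]{Ba} D. Bachman, \emph{Connected sums of unstabilized Heegaard splittings are unstabilized}, Geom. Topol. \textbf{12} (2008), 2327--2378.

\bibitem[CT]{CT} M. Campisi and L. Torres, \emph{The disk complex and topologically minimal surfaces in the $3$-sphere}, arXiv:1912.03329.

\bibitem[Ce]{Ce} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

\bibitem[CKL]{CKL} S. Cho, Y. Koda and J. H. Lee, \emph{The Powell Conjecture for the genus-three Heegaard splitting of the $3$-sphere}, arXiv:2402.07438.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FS]{FS} M. Freedman and M. Scharlemann, \emph{Powell moves and the Goeritz group}, arXiv:1804.05909.

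\bibitem[Go]{Go} L. Goeritz, \emph{Die Abbildungen der Brezelfl\"ache und der Vollbrezel vom Geschlecht $2$}, Abh. Math. Sem. Univ. Hamburg \textbf{9} (1933), 244--259.

\bibitem[HW]{HW} A. Hatcher and J. Wagoner, \emph{Pseudo-isotopies of compact manifolds}, Ast\'erisque \textbf{6} (1973).

\bibitem[Ig]{Ig} D. Iguchi, \emph{A proof of Powell's conjecture on the Goeritz group of $S^3$}, arXiv:2605.21905.

\bibitem[Iv]{Iv} N. V. Ivanov, \emph{Complexes of curves and the Teichm\"uller modular group}, Russian Math. Surveys \textbf{42} (1987), no.~3, 55--107.

\bibitem[Po]{Po} J. Powell, \emph{Homeomorphisms of $S^3$ leaving a Heegaard surface invariant}, Trans. Amer. Math. Soc. \textbf{257} (1980), 193--216.

\bibitem[Sc1]{Sc1} M. Scharlemann, \emph{Automorphisms of the $3$-sphere that preserve a genus two Heegaard splitting}, Bol. Soc. Mat. Mexicana (3) \textbf{10} (2004), 503--514.

\bibitem[Sc2]{Sc2} M. Scharlemann, \emph{One Powell generator is redundant}, arXiv:1908.00479.

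\bibitem[Wa]{Wa} F. Waldhausen, \emph{Heegaard-Zerlegungen der $3$-Sph\"are}, Topology \textbf{7} (1968), 195--203.

\bibitem[Zu]{Zu} A. Zupan, \emph{The Powell conjecture and reducing sphere complexes}, J. Lond. Math. Soc. (2) \textbf{101} (2020), 328--348.

\end{thebibliography}

\end{document}
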